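\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[boxsize=1.1em,centertableaux]{ytableau}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\QCS}{\mathsf{QCS}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\cycle}{\mathsf{cycle}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\shape}{\mathsf{shape}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\yc}[1]{\widehat{#1}}

\title[Edges between quasicrystal skeletons]
{Edges between quasicrystal skeletons:\\ a short proof by box-adding operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

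\begin{document}

\begin{abstract}
The crystal skeleton is a graph on standard Young tableaux. It is tiled by quasicrystal skeletons, which are indexed by
compositions and have the Young quasisymmetric Schur functions as characters. Brauner, Daugherty, Mason and Schilling
determined which edges join different tiles. We give a short, self-contained proof of their theorem. The composition of
a tableau is computed by box-adding operators, and these satisfy all of the local plactic relations but one. The
exception sorts two adjacent parts of the composition, and sorting commutes with adding boxes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the main theorem of Brauner, Daugherty, Mason and
Schilling~\cite[Theorem 4.3]{BDMS} on the edges of crystal skeletons.

The \defn{crystal skeleton} $\CS(\lambda)$ is a contraction of the type $A$ crystal $B(\lambda)$, due to
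Maas-Gari\'epy~\cite{MG}. Its vertices are the standard Young tableaux of shape $\lambda$, and its edges were described
by Brauner, Corteel, Daugherty and Schilling~\cite{BCDS}. Each vertex $T$ corresponds to a \defn{Young composition
tableau} $\yc{T}$, whose shape is a rearrangement $\alpha$ of $\lambda$. Grouping the vertices by $\alpha$ gives the
\defn{quasicrystal skeletons} $\QCS_\alpha$ of~\cite{BDMS}. They realize the expansion
$s_\lambda=\sum_\alpha \mathcal{YQS}_\alpha$ into Young quasisymmetric Schur functions~\cite{HLMvW,LMvW}.

The theorem, restated as Theorem~\ref{theorem.main}, says which edges $T\to T'$ change $\alpha$. The proof
in~\cite{BDMS} compares $\yc{T}$ and $\yc{T'}$ cell by cell, using the triple condition for composition tableaux,
several stability lemmas, and a division of the moving letters into seven regions. We keep track of shapes only. The
shape of $\yc{T}$ is obtained by applying a word in \defn{box-adding operators} to the empty composition. Three local
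relations bring the words of $T$ and $T'$ to the forms
\[
	u\,LcL\,v \qquad\text{and}\qquad u\,LLc\,v,
\]
where $Lc$ is a run of consecutive integers ending in $c$. The middle factors act identically unless $L$ begins
with~$1$. In that case one appends the parts $(c,c-1)$ and the other appends $(c-1,c)$. Since sorting two adjacent parts
commutes with the action of $v$, the theorem follows.

The tools come from earlier work. Bessenrodt, Luoto and van Willigenburg~\cite[\S2]{BLvW} encoded composition tableaux
by chains of compositions and by column sequences. The box-adding operators on compositions and
relation~\eqref{R1} appear in work of Tewari~\cite{Tewari}, with the parts listed in reverse. They are modeled on
operators on partitions, which satisfy all of the local plactic relations; see Fomin and Greene~\cite{FG}. Knuth-type
moves have also been used for composition tableaux in~\cite[\S4]{BLvW} and~\cite{RT}, and we claim no novelty for the
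local relations themselves. In a related direction, Mandelshtam, Niergarth and Singh~\cite[\S3]{MNS} study how crystal
operators affect the composition attached to a multiline queue. Our contribution is the reduction of a skeleton edge to
the two words above, and its combination with sorting. Beyond the constructions of $\CS(\lambda)$ and $\yc{T}$, the proof
relies only on textbook properties of RSK insertion.

We recall crystal skeletons in \S\ref{section.CS}, and composition tableaux and box-adding operators in
\S\ref{section.YCT}. The theorem is stated and proved in \S\ref{section.QCS}.

\section{Crystal skeletons}
\label{section.CS}

Fix a partition $\lambda$ of $n$, and let $\SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda$. All
diagrams are in French notation, with rows numbered from the bottom. The word $\row(T)$ reads the rows of $T$ from left
to right, beginning with the top row. We write $\pi|_I$ for the subword of $\pi$ formed by the letters in $I$.

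\begin{definition}[\cite{BCDS,BDMS}]
Let $T\in\SYT(\lambda)$ and $\pi=\row(T)$. For $I=[i,i+2m]\subseteq[1,n]$ with $m\geqslant1$, put $I^-=[i,i+m]$ and
$I^+=[i+m+1,i+2m]$. We call $I$ a \defn{Dyck pattern interval} of $T$ if RSK insertion gives the shape $(m+1,m)$ on
$\pi|_I$ and the shape $(m+1)$ on $\pi|_{I^-}$.
\end{definition}

\begin{remark}
\label{remark.dyck}
Standard properties of RSK insertion (see~\cite[Chapter 3]{Sagan}) have two consequences for such an interval.
\begin{enumerate}
\item The rows of the insertion tableau of $\pi|_I$ are $I^-$ and $I^+$. Knuth moves preserve the relative order of $x$
and $x+1$, so both $\pi|_{I^-}$ and $\pi|_{I^+}$ are increasing. Hence the letters of $I^-$ lie in strictly increasing
columns of $T$, and so do those of $I^+$.
\item Regard the letters of $I^+$ in $\pi|_I$ as open brackets and those of $I^-$ as closed brackets. By Schensted's
theorem no increasing subword of $\pi|_I$ is longer than $\pi|_{I^-}$, so no suffix has more open than closed brackets.
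Thus every open bracket is paired, and exactly one closed bracket is not.
\end{enumerate}
\end{remark}

\begin{definition}[\cite{BCDS}]
\label{definition.CS}
The \defn{crystal skeleton} $\CS(\lambda)$ has vertex set $\SYT(\lambda)$. Each Dyck pattern interval $I$ of $T$ gives
an edge $T\xrightarrow{I}T'$, as follows. Let $k\in I^-$ be the unpaired letter. Then $T'$ is the result of applying
\[
	\cycle(I)=(k+m,k+m-1,\ldots,k)
\]
to the entries of $T$. That is, $k$ becomes $k+m$, and each of $k+1,\ldots,k+m$ decreases by one.
\end{definition}

\section{Young composition tableaux}
\label{section.YCT}

We need only the following construction, which goes back to Mason; see~\cite{Mason} and~\cite[Section 4.3]{LMvW}.

\begin{definition}
The \defn{Young composition tableau} $\yc{T}$ of $T\in\SYT(\lambda)$ has the same first column as $T$. Its other columns
are filled from left to right. To fill column $j$, take the entries of column $j$ of $T$ in increasing order, and put
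each in the highest vacant cell that has a smaller entry immediately to its left.
\end{definition}

The shape of $\yc{T}$ can be found without recording any entries.

\begin{definition}
Positive integers act on compositions by \defn{adding boxes}. The composition $\gamma\cdot1$ is $\gamma$ with a new top
row (last part) of length $1$. For $j\geqslant2$, we obtain $\gamma\cdot j$ by adding a box to the highest row of length
$j-1$ in $\gamma$. If there is no such row then $\gamma\cdot j=0$, and $0\cdot j=0$ for all $j\geqslant 1$.

Words act letter by letter from left to right. We write $u\equiv v$ if $\gamma\cdot u=\gamma\cdot v$ for all $\gamma$.
This relation is compatible with concatenation.
\end{definition}

For instance, every letter of $12\cdots j$ acts on the top row, so
\begin{equation}
\label{equation.append}
	\gamma\cdot 12\cdots j=(\gamma,j).
\end{equation}
The \defn{column sequence} of $T$ is the word $w(T)=w_1\cdots w_n$, where $w_x$ is the column containing $x$.

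\begin{lemma}[cf.~{\cite[\S2]{BLvW}}]
\label{lemma.shape}
We have $\shape(\yc{T})=\varnothing\cdot w(T)$, where $\varnothing$ is the empty composition.
\end{lemma}

\begin{proof}
The rows and the first column of $\yc{T}$ increase, so the entries less than $x$ fill the diagram of a composition
$\gamma$. If $w_x=1$, then $x$ starts the next row. If $w_x=j\geqslant2$, the rows available to $x$ are those with an
entry less than $x$ in column $j-1$ but none in column $j$. These are the rows of length $j-1$ in $\gamma$, and $x$ takes
the highest. In both cases the entries up to $x$ fill $\gamma\cdot w_x$.
\end{proof}

\section{Quasicrystal skeletons}
\label{section.QCS}

We state the theorem in \S\ref{section.statement} and prove it in \S\ref{section.proof}.

\subsection{Characterization of the edges between quasicrystal skeletons}
\label{section.statement}

\begin{definition}[\cite{BDMS}]
For a rearrangement $\alpha$ of $\lambda$, the \defn{quasicrystal skeleton} $\QCS_\alpha$ is the subgraph of
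$\CS(\lambda)$ induced on the tableaux $T$ with $\shape(\yc{T})=\alpha$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{BDMS}}]
\label{theorem.main}
Consider an edge $T\xrightarrow{I}T'$ of $\CS(\lambda)$ with $I=[i,i+2m]$ and unpaired letter $k$. Suppose that
$T\in\QCS_\alpha$ and $T'\in\QCS_\beta$, and let $r_0$ be the row of $T$ containing $i$. Then $\alpha\neq\beta$ if and
only if both of the following hold:
\begin{enumerate}
\item[(I)] $k>i$, and the letters of $[i,k]$ lie in the first $k-i+1$ columns of $T$;
\item[(II)] $\alpha_{r_0+1}<\alpha_{r_0}$.
\end{enumerate}
\end{theorem}

For a composition $\gamma$ with more than $r$ parts, let $\sort_r(\gamma)$ be the result of putting $\gamma_r$ and
$\gamma_{r+1}$ in weakly increasing order. This is the usual bubble sort operator; we also set $\sort_r(0)=0$. We will
prove the formula
\begin{equation}
\label{equation.main}
	\beta=\begin{cases}
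	\sort_{r_0}(\alpha) & \text{if (I) holds,}\\
	\alpha & \text{otherwise,}
	\end{cases}
\end{equation}
which can also be read off from the proof in~\cite{BDMS}. It implies the theorem, because
$\sort_{r_0}(\alpha)\neq\alpha$ is exactly~(II).

\subsection{Proof of Theorem~\ref{theorem.main}}
\label{section.proof}

There are three steps.
\begin{enumerate}
\item In \S\ref{ss.preliminary} we establish relations among the box-adding operators and $\sort_r$.
\item In \S\ref{ss.edge} we describe what an edge does to the column sequence.
\item In \S\ref{ss.conclusion} we apply the relations to $w(T)$ and $w(T')$ to obtain~\eqref{equation.main}.
\end{enumerate}
Throughout, a finite set of positive integers is identified with the word listing it in increasing order.

\subsubsection{Preliminary lemmas}
\label{ss.preliminary}

\begin{lemma}
\label{lemma.relations}
The box-adding operators satisfy
\begin{align}
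	ab&\equiv ba &&\text{if } |a-b|\geqslant2, \label{R1}\\
	aba&\equiv aab &&\text{if } b=a+1 \text{ and } a\geqslant2, \label{R2}\\
	bab&\equiv abb &&\text{if } b=a+1. \label{R3}
\end{align}
\end{lemma}

\begin{proof}
We apply both sides to a composition $\gamma$. The letter $a$ changes the set of rows of length $j$ only for
$j\in\{a-1,a\}$. So in~\eqref{R1} neither letter affects the row chosen by the other. Likewise, in~\eqref{R2}
and~\eqref{R3} the letter $b$ does not affect the rows chosen by $a$.

Both sides of~\eqref{R2} give $0$ unless $\gamma$ has at least two rows of length $a-1$. Let $p>q$ be the two highest.
On both sides the letters $a$ lengthen row $p$ and then row $q$. When $b$ acts, row $p$ has length $a$, so it does not
matter whether the lower row $q$ has length $a$ yet.

Both sides of~\eqref{R3} give $0$ unless $\gamma\cdot a\neq0$ and the set $S$ of rows of length $a$ in $\gamma$ is
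nonempty. Let $p$ be the row in which $a$ adds a box. On both sides the letters $b$ lengthen the two highest rows of
$S\cup\{p\}$, because the highest row of $S$ is one of these two.
\end{proof}

Relation~\eqref{R2} fails for $a=1$, as $\gamma\cdot121=(\gamma,2,1)$ and $\gamma\cdot112=(\gamma,1,2)$. Next we extend
\eqref{R2} and~\eqref{R3} from letters to runs.

\begin{lemma}
\label{lemma.runs}
Let $1\leqslant a\leqslant c\leqslant d$, and put $L=[a,c-1]$ and $R=[c+1,d]$. Then
\begin{enumerate}
\item $LcL\equiv LLc$, unless $a=1<c$;
\item $RcR\equiv cRR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the lengths of $L$ and $R$, the empty cases being trivial.

If $a\geqslant2$ and $Z$ is a set of letters greater than $a$, then $aZa\equiv aaZ$. Indeed, the second $a$ moves left
by~\eqref{R1}, with~\eqref{R2} for the last step if $a+1\in Z$. Writing $L=aL'$, we get
\[
	LcL=a(L'c)aL'\equiv aa\,L'cL'\equiv aa\,L'L'c\equiv aL'aL'c=LLc.
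\]
In the same way, \eqref{R1} and~\eqref{R3} give $dZd\equiv Zdd$ for any set $Z$ of letters less than $d$. Writing
$R=R'd$, we get
\[
	RcR=R'd(cR')d\equiv R'cR'\,dd\equiv cR'R'\,dd\equiv cR'dR'd=cRR. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma.sort}
If $\gamma$ has more than $r$ parts, then $\sort_r(\gamma)\cdot v=\sort_r(\gamma\cdot v)$ for every word $v$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a single letter. Put $\delta=\sort_r(\gamma)$. Because rows $r$ and $r+1$ are adjacent, $v$
either sends both $\gamma$ and $\delta$ to $0$, or acts on the same row outside $\{r,r+1\}$ in both, or acts inside
$\{r,r+1\}$ in both. So $\gamma\cdot v$ and $\delta\cdot v$ agree up to the order of these two rows. Moreover, $v$
preserves the inequality $\delta_r\leqslant\delta_{r+1}$, since it never chooses the lower of two equal rows.
\end{proof}

\subsubsection{The column sequence along an edge}
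\label{ss.edge}

Fix an edge as in Theorem~\ref{theorem.main}, and write
\[
	w(T)=P\,X\,Y\,Q,\qquad X=w_i\cdots w_{i+m},\qquad Y=w_{i+m+1}\cdots w_{i+2m},\qquad c=w_k,
\]
where $P=w_1\cdots w_{i-1}$. By Remark~\ref{remark.dyck}, the words $X$ and $Y$ are strictly increasing, so we may treat
them as sets.

\begin{lemma}
\label{lemma.edge}
The following hold.
\begin{enumerate}
\item We have $c\notin Y$, and each of $X$ and $Y$ has exactly $k-i$ letters less than $c$.
\item If $[a,c-1]\subseteq Y$, then $[a,c-1]\subseteq X$. If $[c+1,d]\subseteq X$, then $[c+1,d]\subseteq Y$.
\item We have $w(T')=P\,(X\setminus\{c\})\,(Y\cup\{c\})\,Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters of $I$ fill a skew shape in $T$. As in the Bender--Knuth involution~\cite{BK}, we first discard its columns
of height two. These are the columns in $X\cap Y$, and each has a letter of $I^+$ directly above a letter of $I^-$. If
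$t$ of them occupy rows $r$ and $r+1$, they use the last $t$ cells of the skew shape in row $r+1$ and its first $t$ cells
in row $r$. In $\pi|_I$ they give $t$ open brackets immediately followed by $t$ closed ones. These pair with each other,
so deleting them does not disturb the other brackets.

The remaining cells are read by $\pi$ from left to right: if one were strictly above and weakly to the right of another,
the skew shape would contain the rectangle they span, and both would have been discarded. So the remaining word has an
open bracket for each column in $Y\setminus X$ and a closed bracket for each column in $X\setminus Y$, in increasing
order of columns. Its only unpaired bracket is the closed one in column $c$.

Hence $c\notin Y$, and the brackets on either side of column $c$ form a balanced word. This proves~(1), as the letters
of $X$ less than $c$ are $w_i,\ldots,w_{k-1}$. A nonempty balanced word ends with a closed bracket. If
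$[a,c-1]\subseteq Y$, then these columns carry no closed bracket, so they carry no bracket at all, and
$[a,c-1]\subseteq X$. The other half of~(2) follows in the same way, since a nonempty balanced word begins with an open
bracket.

Finally, $\cycle(I)$ moves the letter $c$ from position $k$ of $w(T)$ to position $k+m$. It passes the $i+m-k$ larger
letters of $X$ and then the first $k-i$ letters of $Y$, which by~(1) are those less than $c$. This is~(3).
\end{proof}

\subsubsection{Completing the proof}
\label{ss.conclusion}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Choose $a\in[1,c]$ minimal with $L:=[a,c-1]\subseteq Y$, and $d\geqslant c$ maximal with $R:=[c+1,d]\subseteq X$. By
Lemma~\ref{lemma.edge},
\begin{align*}
	w(T)&=P\,(X_0\,LcR\,X_1)\,(Y_0\,LR\,Y_1)\,Q,\\
	w(T')&=P\,(X_0\,LR\,X_1)\,(Y_0\,LcR\,Y_1)\,Q,
\end{align*}
where $X_0,Y_0$ consist of the letters of $X,Y$ less than $a$, and $X_1,Y_1$ of those greater than $d$. By the choice of
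$a$ and $d$, we have $a-1\notin Y_0$ and $d+1\notin X_1$. So by~\eqref{R1}, the words $Y_0$ and $X_1$ commute with each
other and with every letter of $[a,d]$. Also $L$ commutes with $R$. Put $u=PX_0Y_0$ and $v=RRX_1Y_1Q$. These commutations
and Lemma~\ref{lemma.runs}(2) give
\[
	w(T)\equiv u\,LcL\,v \qquad\text{and}\qquad w(T')\equiv u\,LL\,(RcR)\,X_1Y_1Q\equiv u\,LLc\,v.
\]
By Lemma~\ref{lemma.shape}, these two words send $\varnothing$ to $\alpha$ and $\beta$, respectively.

Since $w_i<\cdots<w_k=c$, condition~(I) says that $k-i=c-1>0$. By Lemma~\ref{lemma.edge}(1), this means that $c>1$ and
$[1,c-1]\subseteq Y$. Thus (I) is equivalent to $a=1<c$.

If (I) fails, then $LcL\equiv LLc$ by Lemma~\ref{lemma.runs}(1), and so $\beta=\alpha$.

If (I) holds, then $L=12\cdots(c-1)$ and $u=P$. The composition $\gamma=\varnothing\cdot P$ has one part for each entry
below $i$ in the first column of $T$, so it has $r_0-1$ parts. By~\eqref{equation.append} and Lemma~\ref{lemma.sort},
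\[
	\alpha=(\gamma,c,c-1)\cdot v \qquad\text{and}\qquad
	\beta=(\gamma,c-1,c)\cdot v=\sort_{r_0}(\gamma,c,c-1)\cdot v=\sort_{r_0}(\alpha).
\]
This proves~\eqref{equation.main}, and with it the theorem.
\end{proof}

\begin{example}
The edge
\[
	T=\ytableaushort{6,347,125}\quad\xrightarrow{\ [3,7]\ }\quad T'=\ytableaushort{5,367,124}
\]
has $k=4$ and $r_0=2$. Its column sequences are $w(T)=12\,(123)(13)$ and $w(T')=12\,(13)(123)$. Here $c=2$, $L=1$ and
$R=3$, so (I) holds, with $u=12$ and $v=33$. Therefore
\[
	\alpha=(2,2,1)\cdot33=(3,3,1) \qquad\text{and}\qquad \beta=(2,1,2)\cdot33=(3,1,3).
\]
Appending $8$ and $9$ to the top rows of $T$ and $T'$ changes $v$ to $3323$. Then (I) still holds but (II) fails, and
$\alpha=\beta=(3,3,3)$.
\end{example}

\end{document}
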